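# Statistical reduction of high frequency data with unknown microstructure to diffusion experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a process makes $N$ small steps in unit time, is close in law to a diffusion with unknown smooth coefficients, and is recorded at $n=N^\beta$ equidistant times. Its behaviour on the finest scale is unknown. It may move on a lattice, be driven by hidden states, or carry dependent and endogenous noise. We find the exponents $\beta$ for which a single randomization, the same for all such processes, turns the $n$ records into $n$ observations of the diffusion with an $L_1$-error tending to zero. If the noise has the size of one step, the critical exponent is $1/2$ for arbitrary noise and $2/3$ for noise with short memory. Without noise, every $\beta<1$ is admissible. Below the critical exponent, every bounded decision problem about the coefficients has asymptotically the same minimax risk as in the diffusion experiment. The proof does not use the likelihood of the data. For Markov chains on a lattice the method also gives asymptotic equivalence in Le Cam's sense. This answers, for a fixed time horizon, a question of Konakov, Mammen and Woerner.

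## 1. Introduction

This paper asks when methods designed for diffusions may be applied to data that do not come from a diffusion. A process $Z_1,\dots,Z_N$ in $\mathbb R^d$ makes $N=nk$ steps in the time interval $[0,1]$, and every $k$th value is recorded. On large scales it is close to a diffusion $Y$ whose coefficients depend on an unknown, possibly infinite-dimensional, parameter $\theta$. On the scale of single steps it is left almost arbitrary. Transaction prices are the example to keep in mind: they move by ticks, they react to an unobserved order book, and the mechanism is not known to the statistician. Let $P^{(k)}$ be the law of the $n$ records and $Q_\theta$ the law of $(Y(1/n),\dots,Y(1))$.

We show that there is one Markov kernel $K$ with
$$
\sup\|KP^{(k)}-Q_\theta\|_1\to0,
$$
where the supremum runs over all parameters and all small scale mechanisms. For $n=N^\beta$ and noise of the size of one step, this holds if
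$$
\beta<\tfrac12\quad\text{(arbitrary noise)},\qquad\qquad \beta<\tfrac23\quad\text{(noise with short memory)},
$$
and it fails for larger $\beta$. Without noise it holds for every $\beta<1$. We also determine the critical exponents for other noise levels, and for kernels that may use all $N$ values.

The closest earlier result is that of Konakov, Mammen and Woerner [15]. For scalar Markov chains with smooth innovation densities they prove $\|P^{(k)}-Q_\theta\|_1\to0$ if $n/k\to0$, under a restriction on the sampling interval. They also show that skewness prevents this if $n/k$ has a positive limit. Their threshold corresponds to $\beta=1/2$. Their proof rests on the Edgeworth expansions of [14], and they leave chains with discrete state space open. Couplings under which a chain and a diffusion coincide on a grid were recently obtained by the parametrix method for multivariate and degenerate equations [13]. The square root threshold also appears for GARCH models in [6], and a compound Poisson model is studied across time scales in [7]. The theory of asymptotic equivalence begun in [5, 21] has been applied to Euler schemes with known diffusion coefficient [8, 17, 19] and to time-dependent volatility observed in Gaussian noise [22]. Two of our exponents are familiar from volatility estimation with independent noise, as the best sparse sampling frequency for realized variance [2, 23] and as the effective sample size in [9].

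Our processes need not have densities, and their laws need not be dominated, so we cannot compare likelihoods. Instead we couple Gaussian quasi-likelihoods. Lemma 3 shows that this bounds the deficiency whenever the set of quasi-likelihood functions has small entropy. Coupling of true likelihoods is a classical tool [16, 21]. The additional device here is the exponential mechanism of [18]. The demand that a procedure be valid for all models with a given weak limit was put forward, for tests, in [20].

We treat a fixed time horizon and infinitely smooth coefficients, and we do not decide what happens at the critical exponents. So our results do not contain those of [15], which allow a growing horizon. The kernel $K$ is obtained by duality and is not explicit.

## 2. The main result

Let $N=nk\to\infty$, $h=1/N$ and $n=N^{\beta+o(1)}$ with $0<\beta<1$. To each $\theta$ in an arbitrary set $\Theta$ belong a drift $m=m_\theta$ and a diffusion matrix $a=a_\theta$ on $\mathbb R^d$. With $\sigma=a^{1/2}$ and a standard Wiener process $W$, the limit is
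$$
dY(t)=m(Y(t))\,dt+\sigma(Y(t))\,dW(t),\qquad Y(0)=x_0 .\tag{1}
$$
We write $Y_i=Y(i/n)$, so that $Q_\theta$ is the law of $(Y_1,\dots,Y_n)$. The data are
$$
Z_l=X_l+\zeta_l,\qquad X_l=X_{l-1}+h\,b_l+\sqrt h\,\xi_l,\qquad l=1,\dots,N,\tag{2}
$$
where all variables are adapted to some filtration $(\mathcal F_l)$. We fix $\rho\in[0,1]$, $c_0>0$ and constants $\Gamma_p$. The bounds below are required for all integers $p\ge1$ and $1\le j\le l\le N$.

**(A1)** We have $a\ge c_0I$. The functions $m,a$ and their derivatives of each order are bounded uniformly in $x$ and $\theta$.

**(A2)** We have $E[\xi_l|\mathcal F_{l-1}]=0$, $\ \|X_0-x_0\|_{L_p}\le\Gamma_p\sqrt h$, $\ \|\xi_l\|_{L_p}+\|b_l\|_{L_p}\le\Gamma_p$, and
$$
\big\|E[\xi_l\xi_l^\top-a(X_{l-1})|\mathcal F_{l-j}]\big\|_{L_p}+\big\|E[b_l-m(X_{l-1})|\mathcal F_{l-j}]\big\|_{L_p}\le\Gamma_p\big(j^{-p}+N^{-1/2+1/p}\big).
$$

**(A3)** The noise satisfies $\|\zeta_l\|_{L_p}\le\Gamma_pN^{-\rho}$.

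**(A4)** The noise is centred and has short memory:
$$
\big\|E[\zeta_l|\mathcal F_{l-j}]\big\|_{L_p}\le\Gamma_p\big(N^{-\rho}j^{-p}+N^{-1+1/p}\big).
$$

Assumption (A2) asks only that the steps have the right mean and covariance after averaging over a short time. The noise may depend on $X$.

Let $\mathcal M_0$ be the set of all pairs $(P,\theta)$, where $P$ is the law of a process $(Z_1,\dots,Z_N)$ that satisfies (A2) and (A3) with parameter $\theta$. Define $\mathcal M_1$ in the same way with (A2)–(A4). Let $P^{(k)}$ be the law of $(Z_k,Z_{2k},\dots,Z_{nk})$. We consider the deficiencies
$$
\delta_N(\mathcal M)=\inf_K\sup_{(P,\theta)\in\mathcal M}\|KP^{(k)}-Q_\theta\|_1,\qquad
\delta^{\rm all}_N(\mathcal M)=\inf_K\sup_{(P,\theta)\in\mathcal M}\|KP-Q_\theta\|_1 ,
$$
where the infima run over Markov kernels.

**Theorem 1.** *Assume (A1). There are constants $c,C>0$ such that*

1. *$\delta_N(\mathcal M_0)\le CN^{-c}$ if $\beta<\rho$;*
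2. *$\delta_N(\mathcal M_1)\le CN^{-c}$ if $\beta<\frac13\min\{4\rho,\,2\rho+1\}$;*
3. *$\delta_N^{\rm all}(\mathcal M_1)\le CN^{-c}$ if $\beta<\rho+\frac12$.*

**Remark 1.** Chains with $b_l=m(X_{l-1})$, conditional covariance $a(X_{l-1})$ and no noise are covered with $\rho=1$. Their innovations may be discrete and may depend on the whole past. Rounding to a grid of mesh $N^{-\rho}$ satisfies (A3).

Hidden states lead to (A4) with $\rho=1/2$. Let $Z_0=x_0$ and $Z_l=Z_{l-1}+\sqrt h\,g(S_l)$, where $S_l$ lies in a finite set and is drawn from $\Pi_{Z_{l-1}}(S_{l-1},\cdot)$. Suppose that the entries of the stochastic matrices $\Pi_x$ are bounded away from zero and have bounded derivatives of all orders, and that $g$ is centred under the invariant law of each $\Pi_x$. Following [10], put $\psi_x=\sum_{j\ge1}\Pi_x^jg$. Then (2) holds with
$$
\zeta_l=-\sqrt h\,\psi_{Z_l}(S_l),\quad \xi_l=g(S_l)+\psi_{Z_{l-1}}(S_l)-\psi_{Z_{l-1}}(S_{l-1}),\quad b_l=\frac{\psi_{Z_l}(S_l)-\psi_{Z_{l-1}}(S_l)}{\sqrt h}.
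$$
Let $a(x)$ and $m(x)$ be the stationary means of $\xi\xi^\top$ and $(g\cdot\nabla_x)\psi_x$ when $x$ is frozen. Over $j\le C\log N$ steps, freezing changes the law of $S$ by $O(j^2\sqrt h)$, and the frozen chain mixes geometrically. This gives (A2)–(A4), and Theorem 1 applies if $a\ge c_0I$.

**Remark 2.** For sufficiently large $\Gamma_p$, the diffusion $Z_l=Y(lh)$ itself belongs to $\mathcal M_1$. Hence, in cases 1 and 2, the minimax risk over all processes in the class differs by $O(N^{-c})$ from the minimax risk in $(Q_\theta)$. This holds uniformly over all losses with values in $[0,1]$ that depend on $\theta$ and the decision.

For an individual mechanism, a kernel in the opposite direction need not exist. A walk with steps $\pm\sigma\sqrt h$, for instance, reveals $\sigma$ through its support. The next theorem gives both directions when the lattice is known.

**(A5)** The set $\mathcal Z\subset\mathbb Z^d$ is finite and contains $0$ and the unit vectors $e_1,\dots,e_d$. The process $Z_l=X_l$ is a Markov chain started at $x_0$. It jumps from $x$ to $x+\sqrt hz$, $z\in\mathcal Z$, with probability $q_\theta(x,z)+\sqrt h\,\tilde q_\theta(x,z)$. The functions $q,\tilde q$ and their $x$-derivatives of each order are uniformly bounded, $q\ge c_0$, and
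$$
\sum_zq=1,\quad\sum_z zq=0,\quad\sum_z zz^\top q=a,\quad\sum_z\tilde q=0,\quad\sum_z z\tilde q=m .
$$

**Theorem 2.** *Assume (A1) and (A5). Suppose that $\beta<1/2$, or that $q_\theta(x,\cdot)$ is a fixed Lipschitz function of $a_\theta(x)$. Then there are kernels $K,K'$ and constants $c,C>0$ with*
$$
\sup_\theta\|KP_\theta^{(k)}-Q_\theta\|_1+\sup_\theta\|P_\theta^{(k)}-K'Q_\theta\|_1\le CN^{-c}.
$$

**Remark 3.** The second alternative holds for birth and death chains, where $q(\pm1)=a/2$ and $q(0)=1-a$. For $\beta>1/2$ some link between $q$ and $a$ is needed. Indeed, the empirical third moment of the normalized increments has standard deviation of order $n^{-1/2}$, whereas skewness of the jumps shifts it by order $k^{-1/2}$.

None of the three exponents in Theorem 1 can be increased.

**Theorem 3.** *Suppose that $\Theta$ contains the coefficients $m=0$, $a=vI$ for all $v\in[1,2]$, and that the $\Gamma_p$ are sufficiently large. Then*

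1. *$\liminf\delta_N(\mathcal M_0)\ge\liminf\delta_N^{\rm all}(\mathcal M_0)>0$ if $\beta>\rho$;*
2. *$\liminf\delta_N(\mathcal M_1)>0$ if $\beta>\frac13\min\{4\rho,\,2\rho+1\}$;*
3. *$\liminf\delta_N^{\rm all}(\mathcal M_1)>0$ if $\beta>\rho+\frac12$.*

## 3. Proofs

Throughout, $N$ is large and all bounds are uniform over the models considered. The constants $c,C$ may change between occurrences. The exponent $\gamma\in(0,\beta/2)$ may be decreased finitely often. We write $O_{L_p}(t)$ for a variable with $L_p$-norm at most $Ct$. The coefficients belonging to $\theta'$ are $m',a'$.

A *summary* is a statistic that consists of vectors $U_1,\dots,U_n$ and symmetric matrices $V_1,\dots,V_n$. We put $U_0=x_0$ and $R_i=\sqrt n(U_i-U_{i-1})$. The *plain summary* of $n$ observations takes these as the $U_i$, and takes $V_i=R_iR_i^\top$. The quasi-log-likelihood of a summary is $L(\theta)=\sum_i\ell_\theta(U_{i-1},R_i,V_i)$, where
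$$
\ell_\theta(x,R,V)=-\tfrac12\log\det a-\tfrac12\operatorname{tr}(a^{-1}V)+n^{-1/2}m^\top a^{-1}R-\tfrac1{2n}m^\top a^{-1}m\tag{3}
$$
with $m,a$ evaluated at $x$. Let $G_i=\sqrt n\,(W(i/n)-W((i-1)/n))$. We compare the following linear functionals:
$$
\begin{aligned}
T_1f&=\frac1n\sum_if(U_{i-1}),& T_1^*f&=\int_0^1f(Y(t))\,dt,\\
T_2f&=\frac1{\sqrt n}\sum_if(U_{i-1})R_i,& T_2^*f&=\frac1{\sqrt n}\sum_if(Y_{i-1})\Big(\frac{m(Y_{i-1})}{\sqrt n}+\sigma(Y_{i-1})G_i\Big),\\
T_3f&=\frac1{\sqrt n}\sum_if(U_{i-1})\big(V_i-a(U_{i-1})\big),\quad& T_3^*f&=\frac1{\sqrt n}\sum_if(Y_{i-1})\,\sigma(Y_{i-1})(G_iG_i^\top-I)\sigma(Y_{i-1}).
\end{aligned}
$$
From the data we need only a central limit theorem with some polynomial rate.

**(C)** We have $E|V_i|\le C$. The data can be coupled with $W$ so that, for all $f$ and $j=1,2,3$,
$$
E\max_i|U_i-Y_i|\le CN^{-\gamma},\qquad E|T_jf-T_j^*f|\le CN^{-\gamma}\|f\|_{C^1}.
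$$

More is needed from the experiment that is to be simulated. Let $\tilde Q_\theta$ be the law of a Markov chain $y_1,\dots,y_n$ started at $y_0=x_0$, with transition densities $p_\theta(x,y)$ relative to a common measure. Put $R=\sqrt n(y-x)$.

**(L1)** We have $P_x(|R|>t)\le Ce^{-ct^2}$. Both $E_xR-n^{-1/2}m(x)$ and $E_xRR^\top-a(x)$ are $O(n^{-1/2}N^{-\gamma})$. The third and fourth moments of $R$ differ from those of $\mathcal N(0,a(x))$ by $O(N^{-\gamma})$.

**(L2)** For each $A>0$, uniformly on $|R|\le A\sqrt{\log N}$,
$$
\log p_\theta(x,y)=\ell_\theta(x,R,RR^\top)+g_N(a(x),\nabla a(x),R)+O(n^{-1/2}N^{-\gamma}).
$$
Here $g_N$ does not depend on $\theta$ and has Lipschitz constant $O(N^{-\gamma})$ in its first two arguments.

The upper bounds rest on two lemmas.

**Lemma 1.** *Assume (A1). Let $(\tilde Q_\theta)$ satisfy (L1) and (L2), and let its plain summary satisfy (C). Let $\mathcal M$ be any set of pairs $(P,\theta)$, with $P$ a law on a Euclidean space, for which one fixed summary satisfies (C). Then some kernel $K$ has $\sup_{\mathcal M}\|KP-\tilde Q_\theta\|_1\le CN^{-c}$.*

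**Lemma 2.** *In cases 1 and 2 of Theorem 1, the plain summary of $Z_k,\dots,Z_{nk}$ satisfies (C). In case 3, there is a summary of $Z_1,\dots,Z_N$ that satisfies (C).*

**Proof of Theorem 1.** The process $Y(lh)$ satisfies (A2) and (A3) with $\rho=1$ and suitable constants. By Lemma 2, the plain summary of $(Q_\theta)$ therefore satisfies (C). Lemma 8 in Section 4 gives (L1) and (L2). Now apply Lemma 1 with $\tilde Q_\theta=Q_\theta$ and the summaries of Lemma 2. $\square$

We prepare the proof of Lemma 1 with a general statement about experiments. Let $\Theta_0$ be finite, $0<\eta\le1$ and $B=\log(|\Theta_0|/\eta)$. For functions $L,L':\Theta_0\to[-\infty,\infty)$ that are finite at $\theta$, write $L\sim_\theta L'$ if
$$
\big|\max\{L(\theta')-L(\theta),-B\}-\max\{L'(\theta')-L'(\theta),-B\}\big|\le\eta\qquad\text{for all }\theta'\in\Theta_0 .
$$

**Lemma 3.** *Let $(\tilde Q_\theta:\theta\in\Theta_0)$ be an experiment with observation $y$ and log-likelihood $F_y(\theta)$. Let $\mathcal P$ be a set of pairs $(P,\theta)$, where $P$ is the law of an observation $x$ and $\theta\in\Theta_0$. Let $L_x$ and $L_y$ be statistics with values in a set $\mathcal L$ of at most $e^H$ real functions on $\Theta_0$, where $H\ge1$. Suppose that*

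*(a) $\tilde Q_\theta(L_y\sim_\theta F_y)\ge1-\eta$ for all $\theta\in\Theta_0$;*

*(b) for each $(P,\theta)\in\mathcal P$, some coupling of $P$ and $\tilde Q_\theta$ has $L_x\sim_\theta L_y$ with probability at least $1-\eta$.*

*Then some kernel $K$ has $\sup_{\mathcal P}\|KP-\tilde Q_\theta\|_1\le C\sqrt{H\eta}$, with an absolute constant $C$.*

**Proof.** We use kernels that depend on $x$ through $L_x$ and whose values are dominated by $\bar Q=\sum_\theta\tilde Q_\theta$. Then only the law of $L_x$ matters. The laws on $\mathcal L$ form a compact set, so at the cost of an error $\eta$ we may take $\mathcal P$ finite.

The vectors $(KP)_{(P,\theta)\in\mathcal P}$ form a convex subset of $L_1(\bar Q)^{\mathcal P}$. By the Hahn–Banach theorem it suffices to show the following. For every probability $\pi$ on $\mathcal P$ and all measurable $g_{P,\theta}$ with $|g_{P,\theta}|\le1$, there is a $K$ with
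$$
\sum_{\mathcal P}\pi(P,\theta)\int g_{P,\theta}\,d(KP-\tilde Q_\theta)\le C\sqrt{H\eta}.\tag{4}
$$

Draw $(P,\theta)$ from $\pi$, and then $(x,y)$ from the coupling in (b). Let $\pi(\theta)$ be the marginal weights and $g_\theta$ the conditional mean of $g_{P,\theta}$ given $\theta$. Define probabilities $\mu_L(\theta')\propto\pi(\theta')e^{L(\theta')}$. The conditional law of $\theta$ given $y$ is $\mu_{F_y}$.

If the exponents of such a distribution are changed by at most $t$, it changes by at most $2t$ in $L_1$. Truncating $L-L(\theta)$ below at $-B$ changes $\mu_L$ by at most $2e^{-B}/\pi(\theta)$. Thus $L\sim_\theta L'$ implies $\|\mu_L-\mu_{L'}\|_1\le2\eta+4e^{-B}/\pi(\theta)$. Since $E[1/\pi(\theta)]\le|\Theta_0|$, we obtain
$$
E\|\mu_{L_y}-\mu_{F_y}\|_1\le8\eta,\qquad E\|\mu_{L_x}-\mu_{L_y}\|_1\le8\eta .\tag{5}
$$

For each value $L'$ that $L_y$ takes with positive probability, let $\nu_{L'}$ be the conditional law of $y$ given $L_y=L'$. For $t>0$ put
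$$
s(L,L')=\sum_{\theta'}\mu_L(\theta')\int g_{\theta'}\,d\nu_{L'},\qquad w_L(L')\propto e^{-t\,s(L,L')},\qquad K_L=\sum_{L'}w_L(L')\,\nu_{L'} .
$$
Then $\|K_L-K_{\tilde L}\|_1\le2t\|\mu_L-\mu_{\tilde L}\|_1$. The entropy of the probability $w_L$ is at most $H$, so $\sum_{L'}w_L(L')s(L,L')\le\min_{L'}s(L,L')+H/t$. Using (5) and the independence of $y$ and $P$ given $\theta$, we get
$$
\begin{aligned}
E\int g_{P,\theta}\,dK_{L_x}&\le E\int g_\theta\,dK_{L_y}+16t\eta\\
&\le E\sum_{L'}w_{L_y}(L')\,s(L_y,L')+16t\eta+8\eta\\
&\le E\,s(L_y,L_y)+H/t+16t\eta+8\eta .
\end{aligned}
$$
Finally, $E\,s(L_y,L_y)=E\sum_{\theta'}\mu_{L_y}(\theta')g_{\theta'}(y)\le Eg_\theta(y)+8\eta$. The choice $t=\sqrt{H/\eta}$ gives (4). $\square$

Next we compare the true and the quasi-likelihood in the target experiment.

**Lemma 4.** *Assume (A1), (L1) and (L2). Let $F$ be the log-likelihood of $(\tilde Q_\theta)$, and $L$ the quasi-log-likelihood of its plain summary. Let $\theta\in\Theta$ and let $\Theta_0\subset\Theta$ be finite. With $\tilde Q_\theta$-probability at least $1-C/N$, all $\theta'\in\Theta_0$ satisfy*
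$$
|F(\theta')-F(\theta)-L(\theta')+L(\theta)|\le CN^{-\gamma}\Big(\sum_iw(y_{i-1})^2+\log(N|\Theta_0|)\Big),
$$
*where $w=|a-a'|+|\nabla a-\nabla a'|+n^{-1/2}$.*

**Proof.** Consider one transition from $x$ and write $w=w(x)$. Let $\iota$ be the indicator of $|R|\le A\sqrt{\log N}$, with $A$ so large that $\iota=0$ has probability at most $N^{-6}$ under every parameter. Put
$$
\lambda=\log(p_{\theta'}/p_\theta),\qquad\lambda_0=(\ell_{\theta'}-\ell_\theta)(x,R,RR^\top),\qquad\Delta=\iota\,(\lambda-\lambda_0).
$$
By (L2), $|\Delta|\le CN^{-\gamma}w$. We claim that $|E_x\Delta|\le CN^{-\gamma/3}w^2$. This is clear if $w\ge N^{-\gamma/2}$, so let $w<N^{-\gamma/2}$.

The function $\lambda_0$ is a quadratic polynomial in $R$ with coefficients $O(w)$. Under $\mathcal N(n^{-1/2}m(x),a(x))$ we have $Ee^{\lambda_0}=1$, and hence $E[\lambda_0+\lambda_0^2/2]=O(w^3)$. By (L1) and $w\ge n^{-1/2}$, it follows that
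$$
E_x[\iota(\lambda_0+\lambda_0^2/2)]=O(w^3+N^{-\gamma}w^2).
$$
On the other hand, $E_x[\iota(e^\lambda-1)]=O(N^{-6})$ and $\iota|\lambda|\le Cw\log N$. Therefore
$$
E_x[\iota(\lambda+\lambda^2/2)]=O(w^3\log^3N).
$$
Since $\iota|\lambda^2-\lambda_0^2|\le CN^{-\gamma}w^2\log N$, subtraction proves the claim.

Let $\Delta_i$ belong to the $i$th transition, and let $S$ be the sum of the conditionally centred $\Delta_i$. By Hoeffding's lemma, $\exp(\pm N^\gamma S-C\sum_iw(y_{i-1})^2)$ has mean at most one. Markov's inequality and a union bound over $\Theta_0$ finish the proof, with $\gamma/3$ in place of $\gamma$. $\square$

**Proof of Lemma 1.** Fix $\gamma$ so that (C) and Lemma 4 hold, and put
$$
\kappa=N^{\gamma/20},\qquad J=d+2,\qquad r=N^{-\gamma/(100(J+1))}.
$$
Let $\Theta_N$, the map $\theta\mapsto\bar\theta$ and the set $\mathcal L$ be as in Lemma 7. Take $(P,\theta)\in\mathcal M$. Using (C), couple $x\sim P$ and $y\sim\tilde Q_\theta$ with the same $W$, conditionally independently given $W$. Let $L_x,L_y$ be the two quasi-log-likelihoods.

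For either summary, (3) gives
$$
L(\theta')-L(\theta)=-n\,T_1D+\tfrac12\sqrt n\,T_3(a^{-1}-a'^{-1})+T_2(a'^{-1}m'-a^{-1}m)-\tfrac12T_1(m'^\top a'^{-1}m'-m^\top a^{-1}m).\tag{6}
$$
Here vectors and matrices are paired entrywise, and $D=\frac12[\log\det(a'a^{-1})+\operatorname{tr}(a'^{-1}a)-d]$. By Taylor's formula, $D$ is a quadratic form in $a-a'$ whose coefficients have bounded derivatives, and $D\ge c|a-a'|^2$. Let $\Lambda(\theta')$ be the right side of (6) with $T_j^*$ in place of $T_j$.

To make (C) uniform in $f$, put $f_v(z)=e^{\mathrm iv\cdot z}$ and
$$
\Xi=\sum_j\int\frac{|T_jf_v-T^*_jf_v|}{(1+|v|)^{J}}\,dv,\qquad\Xi^*=\sum_j\int\frac{|T_j^*f_v|}{(1+|v|)^{J}}\,dv .
$$
Then $E\Xi\le CN^{-\gamma}$ and $E\Xi^*\le C$. If $f$ is supported in $|z-x_0|\le1+\log N$, Fourier inversion gives
$$
|T_jf-T_j^*f|\le C(\log N)^d\|f\|_{C^J}\,\Xi,\qquad|T_j^*f|\le C(\log N)^d\|f\|_{C^J}\,\Xi^* .\tag{7}
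$$

Outside an event of probability $C/\kappa$, the conclusions of Lemma 4 (with $\Theta_0=\Theta_N$) and Lemma 6 hold, $\Xi^*\le\kappa$, and both summaries satisfy
$$
\Xi\le\kappa^{-10},\qquad\max_i|U_i-Y_i|<r,\qquad\max_i|V_i|\le N^2 .
$$
Assume all of this. Every function in (6) may then be multiplied by the cutoff $\chi$ of Lemma 6 without changing $T_j$ or $T_j^*$. Put
$$
u=u(\theta')=1+\Big(n\int_0^1|a-a'|^2(Y(t))\,dt\Big)^{1/2}.
$$
Lemma 6 gives $\|\chi(a-a')\|_{C^J}\le Cr^{-2J-2}u/\sqrt n$. The same bound holds for $\chi(a^{-1}-a'^{-1})$, and its square bounds $\|\chi^2D\|_{C^J}$ and each $w(y_{i-1})^2$, up to constants. The last two functions in (6), multiplied by $\chi$, have $C^J$-norm $O(r^{-J})$. Note that $r^{-4J-4}=\kappa^{4/5}$. So (7) and Lemma 4 give, for all $\theta'\in\Theta_N$ and each $F\in\{L_x,L_y,F_y\}$,
$$
|F(\theta')-F(\theta)-\Lambda(\theta')|\le2\kappa^{-9}u^2,\qquad\Lambda(\theta')\le-c(u-1)^2+\kappa^2u .
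$$
If $u\le\kappa^3$, the three differences $F(\theta')-F(\theta)$ agree within $4\kappa^{-3}$. If $u>\kappa^3$, all three are below $-\kappa^5$.

For $\theta'=\bar\theta$ we have $u\le2$, and both quasi-log-likelihoods satisfy $|L(\bar\theta)-L(\theta)|\le1/N$. Thus $|F_y(\bar\theta)-F_y(\theta)|\le1/\kappa$ with probability at least $1-C/\kappa$. This implies $\|\tilde Q_\theta-\tilde Q_{\bar\theta}\|_1\le C/\kappa$. So $y$ can be changed on an event of probability $C/\kappa$ to have law $\tilde Q_{\bar\theta}$.

Finally, replace $L_x$ and $L_y$ by nearest elements of $\mathcal L$. We have verified (a) and (b) of Lemma 3 for the pairs $(P,\bar\theta)$, with $\eta=C/\kappa$, because $B=N^{o(1)}$. Since also $H=N^{o(1)}$, the lemma follows. $\square$

We turn to Lemma 2. Let $I_i=\{(i-1)k+1,\dots,ik\}$ and
$$
\bar X_i=X_{ik},\qquad\bar R_i=\sqrt n(\bar X_i-\bar X_{i-1}),\qquad M_i=k^{-1/2}\sum_{l\in I_i}\xi_l .
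$$
Burkholder's inequality gives $X_l-X_{l'}=O_{L_p}(\sqrt{|l-l'|h})$ and $M_i=O_{L_p}(1)$. Also $\bar R_i-M_i=O_{L_p}(n^{-1/2})$. The following blockwise coupling is of the kind introduced in [4] and applied to diffusion limits in [12].

**Lemma 5.** *Assume (A1) and (A2). One can enlarge $(\mathcal F_{ik})$ by independent randomness to a filtration $(\mathcal G_i)$, and construct $W$, with the following properties. The path of $W$ up to time $i/n$ is $\mathcal G_i$-measurable, its later increments are independent of $\mathcal G_i$, and*
$$
M_i-\sigma(\bar X_{i-1})G_i=O_{L_4}(N^{-\gamma}).
$$

**Proof.** Number the steps of block $i$ by $1,\dots,k$, and let $E'$ be the conditional expectation given $\mathcal F_{(i-1)k}$. Put $a_0=a(\bar X_{i-1})$, $S_l=k^{-1/2}(\xi_1+\dots+\xi_l)$ and $d_l=\exp(-\frac{k-l}{2k}v^\top a_0v)$. Telescoping $d_le^{\mathrm iv\cdot S_l}$ and using Taylor's formula gives
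$$
E'e^{\mathrm iv\cdot M_i}-e^{-v^\top a_0v/2}=-\frac1{2k}\sum_ld_l\,E'\big[e^{\mathrm iv\cdot S_{l-1}}v^\top(\xi_l\xi_l^\top-a_0)v\big]+O_{L_1}\big((1+|v|)^4k^{-1/2}\big).
$$
Let $j=\lceil\sqrt k\rceil$. Bound the first $j$ terms trivially. In the others, replace $S_{l-1}$ by $S_{l-j}$ and $a_0$ by $a(X_{l-1})$, and apply (A2) with $p=4$. The whole expression is then $O_{L_1}((1+|v|)^4(k^{-1/4}+n^{-1/2}))$.

Convolve the conditional law of $M_i$ and the law $\mathcal N(0,a_0)$ with $\mathcal N(0,s^2I)$. By Fourier inversion, the expected uniform distance of the two densities is at most $Cs^{-d-4}N^{-\gamma}$. Splitting at radius $1/s$, we see that their expected $L_1$-distance is at most $Cs^{-2d-4}N^{-\gamma}+Cs$.

Take $s=N^{-\gamma/(2d+5)}$ and use the maximal coupling of the smoothed laws. With fresh randomness this produces a vector $G_i$, standard normal given the past, such that $e=M_i-\sigma(\bar X_{i-1})G_i$ has $E\min\{1,|e|\}\le Cs$. Since $|e|^4\le\min\{1,|e|\}^{1/2}(1+|e|^4)$, we get $E|e|^4\le C\sqrt s$. We obtain $W$ by filling in independent Brownian bridges. $\square$

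**Proof of Lemma 2.** Call a sequence $(e_i)$ *negligible* if, for all $f$,
$$
E\Big|n^{-1/2}\sum_if(\bar X_{i-1})e_i\Big|\le CN^{-\gamma}\|f\|_{C^1}.
$$
A single term of order $O_{L_1}(1)$ may always be ignored. Each of the following conditions is sufficient.

- (N1) $e_i=O_{L_1}(n^{-1/2}N^{-\gamma})$.
- (N2) The $e_i$ are martingale differences for $(\mathcal G_i)$ or for $(\mathcal G_{i+1})$, and $e_i=O_{L_2}(N^{-\gamma})$.
- (N3) $e_i=w_i-w_{i-1}$ with $w_i=O_{L_2}(N^{-\gamma})$.
- (N4) $e_i$ is $\mathcal G_i$-measurable, $e_i=O_{L_2}(N^{-\gamma})$, and $E[e_i|\mathcal G_{i-2}]=O_{L_1}(n^{-1/2}N^{-\gamma})$ for $i\ge2$.

The first two are immediate, and (N3) follows by summation by parts. For (N4), put $w_i=E[e_{i+1}|\mathcal G_i]$, $w_n=0$, and apply the first three to
$$
e_i=(e_i-w_{i-1})+(w_{i-1}-w_i)+(w_i-E[w_i|\mathcal G_{i-1}])+E[w_i|\mathcal G_{i-1}].
$$

*The process without noise.* Expanding the square and using (A2) shows that $k^{-1}\sum_{I_i}(b_l-m(X_{l-1}))$ has second moment $O(k^{-1}+N^{-1/4})$. Hence
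$$
\bar R_i=M_i+n^{-1/2}m(\bar X_{i-1})+O_{L_2}(n^{-1/2}N^{-\gamma}).\tag{8}
$$
By Lemma 5, $\bar R_i-n^{-1/2}m(\bar X_{i-1})-\sigma(\bar X_{i-1})G_i$ is the sum of a martingale difference $O_{L_2}(N^{-\gamma})$ and a term $O_{L_2}(n^{-1/2}N^{-\gamma})$. In particular it is negligible. The increments of $(Y_i)$ have the same decomposition. The inequalities of Doob and Gronwall therefore give
$$
\max_i|\bar X_i-Y_i|=O_{L_2}(N^{-\gamma}).\tag{9}
$$

Next let $e_i=\bar R_i\bar R_i^\top-\sigma(\bar X_{i-1})G_iG_i^\top\sigma(\bar X_{i-1})$. This is $O_{L_2}(N^{-\gamma})$ by Lemma 5. Taylor's formula gives $E[a(X_{l-1})-a(\bar X_{i-1})|\mathcal G_{i-1}]=O_{L_1}(1/n)$ for $l\in I_i$. Together with (8) this yields
$$
E[e_i|\mathcal G_{i-1}]=\frac1k\sum_{l\in I_i}E[\xi_l\xi_l^\top-a(X_{l-1})|\mathcal G_{i-1}]+O_{L_1}(n^{-1/2}N^{-\gamma}).\tag{10}
$$
Conditioning on $\mathcal G_{i-2}$ makes the first term $O_{L_1}(k^{-p}+N^{-1/2+1/p})$. As $\beta<1$, a large $p$ gives (N4). So $(e_i)$ is negligible.

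*A sufficient condition.* Put $\varepsilon_i=\sqrt n(U_i-\bar X_i)$, so that $R_i=\bar R_i+\varepsilon_i-\varepsilon_{i-1}$. We claim that (C) holds if
$$
\varepsilon_i=O_{L_4}(N^{-\gamma}),\qquad V_i=O_{L_2}(1),\qquad(V_i-\bar R_i\bar R_i^\top)\text{ is negligible}.\tag{11}
$$
The bounds for $\max_i|U_i-Y_i|$ and for $T_1$ follow from (9). In $T_2$ and $T_3$, replacing $U_{i-1}$ by $\bar X_{i-1}$ in the arguments of $f$ and $a$ costs $O_{L_1}(N^{-\gamma}\|f\|_{C^1})$. After dropping negligible sequences, we are left with $T_2^*$ and $T_3^*$, with $\bar X_{i-1}$ in place of $Y_{i-1}$. The last replacement follows from (9) and the orthogonality of martingale differences. It remains to check (11).

*Case 1.* Here $\varepsilon_i=O_{L_4}(\sqrt nN^{-\rho})$ for $i\ge1$, and $\varepsilon_0=O_{L_4}(k^{-1/2})$. As $\beta<\rho$, condition (N1) applies to $V_i-\bar R_i\bar R_i^\top$ for $i\ge2$.

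*Case 2.* The $\varepsilon_i$ obey the same bounds. The terms of $V_i-\bar R_i\bar R_i^\top$ that are quadratic in $\varepsilon$ are $O_{L_1}(nN^{-2\rho})$ for $i\ge2$. They satisfy (N1) because $\beta<4\rho/3$. In the mixed terms we may replace $\bar R_i$ by $M_i$. Then $M_i\varepsilon_{i-1}^\top$ satisfies (N2), and so does $M_i\varepsilon_i^\top$ after conditional centring. By (A4),
$$
E[M_i\varepsilon_i^\top|\mathcal G_{i-1}]=\sqrt{\frac nk}\sum_{l\in I_i}E\big[\xi_l\,E[\zeta_{ik}|\mathcal F_l]^\top\big|\mathcal G_{i-1}\big]=O_{L_1}\big(nN^{-1/2-\rho}+N^{-1/2+1/p}\big).
$$
This satisfies (N1) because $\beta<(2\rho+1)/3$.

*Case 3.* We combine local averaging [11] with an autocovariance correction [3, 24]. Choose $\lambda$ with $\max\{0,\beta-2\rho\}<\lambda<1-\beta$, and put $s=\lceil N^\lambda\rceil$ and $\tilde Z_l=s^{-1}\sum_{j=0}^{s-1}Z_{l-j}$. Define
$$
U_i=\tilde Z_{ik},\qquad R_i'=\sqrt n(\tilde Z_{ik+2s}-\tilde Z_{ik}),\qquad V_i=R_iR_i^\top+R_iR_i'^\top+R_i'R_i^\top,
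$$
with $R'_n=0$. For a small $\epsilon>0$ and $j_0=\lceil N^\epsilon\rceil$, write
$$
\zeta_l=\sum_{j=0}^{j_0-1}\big(E[\zeta_l|\mathcal F_{l-j}]-E[\zeta_l|\mathcal F_{l-j-1}]\big)+E[\zeta_l|\mathcal F_{l-j_0}].
$$
Burkholder's inequality for each $j$, and (A4) for the last term, give
$$
\tilde Z_l-X_l=O_{L_4}\big(\sqrt{sh}+j_0N^{-\rho}s^{-1/2}\big).
$$
By the choice of $\lambda$, both $\varepsilon_i$ and $R_i'$ are $O_{L_4}(N^{-\gamma})$. Moreover, (A4) gives $E[R_i'|\mathcal G_i]=-\varepsilon_i+O_{L_4}(n^{-1/2}s/k)$ for $i<n$. By (N1) and (N2), we may thus replace $R_i'$ by $-\varepsilon_i$. This turns $V_i-\bar R_i\bar R_i^\top$ into
$$
-\bar R_i\varepsilon_{i-1}^\top-\varepsilon_{i-1}\bar R_i^\top+\big(\varepsilon_{i-1}\varepsilon_{i-1}^\top-\varepsilon_i\varepsilon_i^\top\big).
$$
The first two terms are negligible as in Case 2, and the last one by (N3). $\square$

**Proof of Theorem 2.** The chain satisfies (A2) with $b_l=m(X_{l-1})$, since its innovations have conditional covariance $a(X_{l-1})+O(\sqrt h)$. By Lemma 2 with $\rho=1$, the plain summaries of both experiments satisfy (C). By Lemma 8, both experiments satisfy (L1) and (L2). Apply Lemma 1 in each direction. $\square$

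**Proof of Theorem 3.** Kernels do not increase $L_1$-distances. So if two members of the class have data laws $P_0,P_1$ and diffusion laws $Q_0,Q_1$, the deficiency is at least
$$
\tfrac12\big(\|Q_0-Q_1\|_1-\|P_0-P_1\|_1\big).
$$
Let $\tau=N^{-\rho}$ and, without loss of generality, $x_0=0$. For $\sigma=I$ and $\sigma=(1+t)I$ we have $\|Q_0-Q_1\|_1\to2$ whenever $t\sqrt n\to\infty$.

*Case 1.* Choose $t$ with $t\sqrt n\to\infty$ and $t^2/\tau\to0$. Let $dO=-\tau^{-1}O\,ds+dW$ with $O(0)=0$. Take $X=(1+t)W$ and $\zeta=-tO$ at the times $lh$. Then $\zeta_l=O_{L_p}(t\sqrt\tau)$, so (A3) holds. The data are values of $W+t\tau^{-1}\int_0^\cdot O\,ds$. By Girsanov's theorem, the relative entropy of this process with respect to Wiener measure is at most $Ct^2/\tau\to0$. Thus the data are asymptotically indistinguishable from those with $X=W$ and no noise.

*Case 2.* The assumption means that $n^{3/2}(\tau\sqrt h+\tau^2)\to\infty$. So there is an $s\in(0,\tau]$ with $n(s\sqrt h+s^2)=n^{-1/2}/3$. In the first model, let $X_l=W(lh)$ and $\zeta_l=s\xi_l$, which satisfies (A3) and (A4). Each coordinate of $(R_1,\dots,R_n)$ then has covariance $I+n^{-1/2}A/3$. Here $A$ is tridiagonal with entries $-1,2,-1$, except that $A_{11}\in[1,2]$. In the second model, let $a=(1+n^{-1/2})I$, without noise.

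Suppose that two Gaussian covariance matrices tend to $I$ in operator norm, and that their squared Hilbert–Schmidt distance tends to $S$. After diagonalization, the central limit theorem shows that the log-likelihood ratio is asymptotically $\mathcal N(-S/4,S/2)$. Hence the $L_1$-distance tends to a strictly increasing function of $S$. For $P_0,P_1$ we have $S=d(\frac19+\frac29)=d/3$, whereas $S=d$ for $Q_0,Q_1$.

*Case 3.* This is the information bound of [9]. Add independent $\mathcal N(0,\tau^2I)$ noise to $W$ and to $(1+t)W$. The matrix $(h\min\{l,l'\})_{l,l'\le N}$ has eigenvalues $\lambda_j\le CN/j^2$. The relative entropy of the two data laws is therefore at most
$$
Ct^2\sum_j\Big(\frac{\lambda_j}{\lambda_j+\tau^2}\Big)^2\le Ct^2\sqrt N/\tau .
$$
As $\beta>\rho+\frac12$, this can tend to zero while $t\sqrt n\to\infty$. $\square$

## 4. Some technical lemmas

Three auxiliary results remain to be proved. We assume (A1) throughout. The first says that a smooth function which is small along the path of $Y$ is also small near the path, together with its derivatives. Write $\|f\|_Y^2=\int_0^1|f(Y(t))|^2dt$.

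**Lemma 6.** *Let $J\ge1$, $\epsilon>0$ and $r=N^{-\epsilon}$. Let $\mathcal B$ be a set of functions that are uniformly bounded together with their derivatives of each order. With probability at least $1-C/N$, we have $\sup_{t\le1}|Y(t)-x_0|\le\log N$, and there is a function $\chi$ with the following properties. It equals one within distance $r$ of the path, it vanishes beyond distance $3r$, $\|\chi\|_{C^J}\le Cr^{-J}$, and*
$$
\|\chi f\|_{C^J}\le Cr^{-2J-2}\big(\|f\|_Y+N^{-1}\big)\qquad\text{for all }f\in\mathcal B .
$$

**Proof.** Fix an integer $s>\max\{J,1/\epsilon\}$, and points $z_1,\dots,z_M$ at which only the zero polynomial of degree below $s$ vanishes. For small $c_1>0$, the coefficients of any polynomial $\Pi$ of degree below $s$ are bounded by $C\max_j|\Pi(z_j')|$ whenever $|z_j'-z_j|\le c_1$ for all $j$.

Divide time into intervals of length $r^2$. Call $[t,t+r^2]$ *good* if, during this interval, $Y$ spends time at least $c_2r^2$ in each ball with centre $Y(t)+rz_j$ and radius $c_1r$. For small $c_2$, the conditional probability of this, given the past, is bounded below. Indeed, the rescaled diffusion is uniformly elliptic with uniformly smooth coefficients. By the Gaussian lower bound [1] and the Markov property, it is within $c_1/2$ of $z_j$ at time $j/(M+1)$, and moves by less than $c_1/2$ in the following time $c_2$, for all $j$, with probability bounded below.

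Consequently, and by the exponential martingale inequality, the following holds with probability at least $1-C/N$. The path stays within $\log N$ of $x_0$. Among any $\lceil\log^2N\rceil$ consecutive intervals in $[0,1]$, one is good. Over any time span of length $2r^2\log^2N$, the process moves by at most $r\log^2N$.

Let $x$ be within $3r$ of the path. Then there is a good interval with initial value $y$ such that $|x-y|\le2r\log^2N$. Each of its $M$ balls contains a point where $|f|\le C\|f\|_Y/r$. Apply the bound on coefficients to the Taylor polynomial of $z\mapsto f(y+rz)$. This gives
$$
r^{|\alpha|}|\partial^\alpha f(y)|\le C(\|f\|_Y/r+r^s),\qquad|\alpha|<s .
$$
By Taylor's formula, the same bound holds at $x$ with an extra factor $(\log N)^{2s}\le C/r$. Since $r^s\le1/N$, we get $|\partial^\alpha f(x)|\le Cr^{-J-2}(\|f\|_Y+N^{-1})$ for $|\alpha|\le J$. For $\chi$, take the indicator of the $2r$-neighbourhood of the path, mollified at scale $r$. $\square$

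**Lemma 7.** *There are a finite set $\Theta_N\subset\Theta$, a map $\theta\mapsto\bar\theta\in\Theta_N$ and a finite set $\mathcal L$ of functions on $\Theta_N$ with the following properties. We have $\log|\Theta_N|+\log|\mathcal L|\le N^{o(1)}$. The coefficients of $\theta$ and $\bar\theta$ differ by at most $N^{-5}$ on the ball $|x-x_0|\le1+\log N$. If a summary has all $U_i$ in this ball and all $|V_i|\le N^2$, then $|L(\theta)-L(\bar\theta)|\le1/N$, and $L$ is uniformly within $1/N$ of an element of $\mathcal L$ on $\Theta_N$.*

**Proof.** Take minimal nets. We must bound the logarithms of their sizes by $C_\epsilon N^{2d\epsilon}$ for every small $\epsilon>0$. Cover the ball by $C(N^\epsilon\log N)^d$ cubes of side $N^{-\epsilon}$. On each cube, $m$ and $a$ differ by $O(N^{-6})$ from their Taylor polynomials of degree $\lceil6/\epsilon\rceil$. Rounding the Taylor coefficients to multiples of $N^{-6}$ gives the bound for $\Theta_N$. The estimate for $L(\theta)-L(\bar\theta)$ is immediate from (3).

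By (3), $L(\theta)$ is a sum of a fixed number of terms $\sum_ic_if_\theta(U_{i-1})$. Here the $c_i$ do not depend on $\theta$, $|c_i|\le N^2$, and the $f_\theta$ have bounded derivatives. Replace $f_\theta$ by its Taylor polynomials on the cubes. Then $L$ is determined up to $O(N^{-3})$ by the $c_i$-weighted moments of the $U_{i-1}$ about the centres of the cubes. These are $C_\epsilon(N^\epsilon\log N)^d$ numbers of size at most $N^3$. Rounding them to multiples of $N^{-3}$ gives the bound for $\mathcal L$. $\square$

For diffusions, the expansion behind the last lemma is classical. We include its proof because the lattice case follows the same pattern.

**Lemma 8.** *The experiment $(Q_\theta)$ satisfies (L1) and (L2). Under the assumptions of Theorem 2, so does $(P^{(k)}_\theta)$.*

**Proof.** The tail bound in (L1) follows from the exponential martingale inequality. The statements on moments follow from (8), (10) and Lemma 5, applied to the first block with starting point $x$. Here we use that, in both experiments, $E[\xi_l\xi_l^\top|\mathcal F_{l-1}]=a(X_{l-1})+O(\sqrt h)$.

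For (L2) we show that, for every $A'$, the characteristic function of $R$ equals a finite sum
$$
e^{-v^\top a(x)v/2}\sum_{j,i\ge0}n^{-j/2}k^{-i/2}\,\Pi_{ji}(x,v),\tag{12}
$$
up to an error of order $N^{-A'}$ in $L_1(dv)$. In the lattice case $v$ ranges over $\sqrt k[-\pi,\pi]^d$. The $\Pi_{ji}$ are polynomials in $v$ with bounded coefficients, and
$$
\Pi_{00}=1,\qquad\Pi_{10}=\mathrm iv\cdot m-\tfrac{\mathrm i}4(av)\cdot\nabla_x(v^\top av).
$$
For the diffusion there are no terms with $i>0$. For the chain, the coefficients of $\Pi_{0i}$ are polynomials in the numbers $q(x,z)$.

*The diffusion.* Let $\mathcal A$ be the generator and $\psi=-v^\top av/2$. Then $e^{-\mathrm iv\cdot x}\mathcal A(e^{\mathrm iv\cdot x}\phi)=\psi\phi+\mathcal D\phi$, where $\mathcal D=\mathrm iv\cdot m+\mathrm i(av)\cdot\nabla_x+\mathcal A$. Define
$$
\phi^0_t=e^{t\psi},\qquad\phi_t^{j+1}=\int_0^te^{(t-s)\psi}\mathcal D\phi_s^j\,ds .
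$$
By induction, $\phi^j_t$ is $t^{j/2}e^{t\psi}$ times a polynomial in $(\sqrt t,\sqrt t\,v)$ whose coefficients have bounded $x$-derivatives. The sum $\Phi=\sum_{j<M}\phi^j$ satisfies $\partial_t\Phi=(\psi+\mathcal D)\Phi-\mathcal D\phi^{M-1}$. By Itô's formula, $\Phi_t$ differs from the characteristic function of $Y(t)-x$ by at most $C\int_0^ts^{M/2-1}e^{-cs|v|^2}ds$. For $M>d$, the integral of this bound over $v$ is $O(t^{(M-d)/2})$. Taking $t=1/n$, rescaling $v$ and choosing $M$ large gives (12). The leading term of $\phi^1$ gives $\Pi_{10}$.

*The chain.* The characteristic function of $(X_t-x)/\sqrt h$ at $u\in[-\pi,\pi]^d$ is $\mathcal T^t1$, where
$$
\mathcal T\phi(x)=\sum_z(q+\sqrt h\,\tilde q)(x,z)\,e^{\mathrm iu\cdot z}\phi(x+\sqrt hz).
$$
This operator is a contraction in the uniform norm. For each $M$, Taylor's formula gives
$$
\mathcal T\phi=\hat q\phi+\sum_{j=1}^{M-1}h^{j/2}\mathcal D_j\phi+O(h^{M/2}\|\phi\|_{C^M}),\qquad\hat q=\sum_zq(x,z)e^{\mathrm iu\cdot z}.
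$$
The $\mathcal D_j$ are differential operators in $x$ whose coefficients are trigonometric polynomials in $u$. By (A5), the coefficients of $\mathcal D_1$ vanish at $u=0$, we have $|\hat q|\le e^{-c|u|^2}$, and $\log\hat q$ vanishes to second order at $u=0$. Define $\phi_t^0=\hat q^t$ and, for $j\ge1$,
$$
\phi_t^j=\sum_{s=0}^{t-1}\hat q^{\,t-1-s}\sum_{i=1}^j\mathcal D_i\phi_s^{j-i}.
$$

For $|u|$ bounded away from zero, these functions and their $x$-derivatives are $O(e^{-ct})$. For small $u$, let $\mathcal S_j$ be the class of finite sums $\hat q^t\sum_lt^lc_l(x,u)$, where $c_l$ has bounded derivatives and vanishes to order at least $2l-j$ at $u=0$. Differentiation in $x$, and hence each $\mathcal D_i$, preserves $\mathcal S_j$. The operator $\mathcal D_1$ maps $\mathcal S_j$ to $\mathcal S_{j-1}$. The summation over $s$ maps $\mathcal S_j$ to $\mathcal S_{j+2}$. By induction, $\phi^j\in\mathcal S_j$. In particular, for all $u$,
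$$
\|\phi_t^j\|_{C^M}\le C(1+t)^{j/2}e^{-ct|u|^2}.
$$

Therefore $\Phi_t=\sum_{j<M}h^{j/2}\phi_t^j$ satisfies $\Phi_{t+1}-\mathcal T\Phi_t=O(n^{-M/2})$ for $t<k$, and so $\mathcal T^k1-\Phi_k=O(kn^{-M/2})$. Now put $u=v/\sqrt k$. The range $|v|>\log N$ contributes less than any power of $1/N$. In the remaining range we have
$$
h^{j/2}k^lc_l(x,u)=n^{-j/2}k^{l-j/2}c_l(x,v/\sqrt k).
$$
We expand this and $\hat q^k$ in powers of $k^{-1/2}$. No positive powers of $k$ occur, because of the order of vanishing of $c_l$. This gives (12). The formula for $\Pi_{10}$ follows from $\mathcal D_1=\mathrm iu\cdot m+\mathrm i(au)\cdot\nabla_x+O(|u|^2)$.

*Conclusion.* We invert (12). Let $\varphi_a$ be the density of $\mathcal N(0,a(x))$. For a normalizing constant $c_N$ and polynomials $H_{ji}$ in $R$,
$$
c_Np_\theta(x,y)=\varphi_a(R)\sum_{j,i}n^{-j/2}k^{-i/2}H_{ji}(x,R)+O(N^{-A'}).
$$
Here $H_{00}=1$ and $H_{10}=m^\top a^{-1}R+H'$, where the coefficients of $H'$ are smooth functions of $(a,\nabla a)$.

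On $|R|\le A\sqrt{\log N}$ we have $\varphi_a(R)\ge cN^{-CA^2}$. Take $A'$ large and put $S=\sum_{i\ge1}k^{-i/2}H_{0i}$. Then
$$
\log(c_Np_\theta)=\log\varphi_a(R)+n^{-1/2}m^\top a^{-1}R+n^{-1/2}H'+\log(1+S)+O\big((n^{-1}+N^{-1/2})\log^CN\big).
$$
For the diffusion, $S=0$. For the chain with $\beta<1/2$, we have $S=O(n^{-1/2}N^{-\gamma})$, so it belongs to the remainder. If $q$ is a Lipschitz function of $a$, then $\log(1+S)$ is a function of $(a,R)$ with Lipschitz constant $O(k^{-1/2}\log^CN)$ in $a$, and we include it in $g_N$. In each case (L2) follows. $\square$

## References

[1] Aronson, D.G. (1968). Non-negative solutions of linear parabolic equations. *Ann. Scuola Norm. Sup. Pisa* **22** 607–694.

[2] Bandi, F.M. and Russell, J.R. (2008). Microstructure noise, realized variance, and optimal sampling. *Rev. Econom. Stud.* **75** 339–369.

[3] Barndorff-Nielsen, O.E., Hansen, P.R., Lunde, A. and Shephard, N. (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. *Econometrica* **76** 1481–1536.

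[4] Berkes, I. and Philipp, W. (1979). Approximation theorems for independent and weakly dependent random vectors. *Ann. Probab.* **7** 29–54.

[5] Brown, L.D. and Low, M.G. (1996). Asymptotic equivalence of nonparametric regression and white noise. *Ann. Statist.* **24** 2384–2398.

[6] Brown, L.D., Wang, Y. and Zhao, L.H. (2003). On the statistical equivalence at suitable frequencies of GARCH and stochastic volatility models with the corresponding diffusion model. *Statist. Sinica* **13** 993–1013.

[7] Duval, C. and Hoffmann, M. (2011). Statistical inference across time scales. *Electron. J. Stat.* **5** 2004–2030.

[8] Genon-Catalot, V. and Larédo, C. (2014). Asymptotic equivalence of nonparametric diffusion and Euler scheme experiments. *Ann. Statist.* **42** 1145–1165.

[9] Gloter, A. and Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. *ESAIM Probab. Stat.* **5** 225–242.

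[10] Gordin, M.I. (1969). The central limit theorem for stationary processes. *Dokl. Akad. Nauk SSSR* **188** 739–741.

[11] Jacod, J., Li, Y., Mykland, P.A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: The pre-averaging approach. *Stochastic Process. Appl.* **119** 2249–2276.

[12] Kifer, Y. (2020). Error estimates for discrete approximations of game options with multivariate diffusion asset prices. arXiv:2012.01257.

[13] Konakov, V., Kucher, D. and Mammen, E. (2026). Strong invariance principles for diffusions, Markov chains and their perturbations. arXiv:2606.11142.

[14] Konakov, V. and Mammen, E. (2009). Small time Edgeworth-type expansions for weakly convergent nonhomogeneous Markov chains. *Probab. Theory Related Fields* **143** 137–176.

[15] Konakov, V., Mammen, E. and Woerner, J. (2014). Statistical convergence of Markov experiments to diffusion limits. *Bernoulli* **20** 623–644.

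[16] Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory.* New York: Springer.

[17] Mariucci, E. (2014). Asymptotic equivalence of discretely observed diffusion processes and their Euler scheme: Small variance case. arXiv:1411.3684.

[18] McSherry, F. and Talwar, K. (2007). Mechanism design via differential privacy. In *48th IEEE Symposium on Foundations of Computer Science* 94–103.

[19] Milstein, G. and Nussbaum, M. (1998). Diffusion approximation for nonparametric autoregression. *Probab. Theory Related Fields* **112** 535–543.

[20] Müller, U.K. (2011). Efficient tests under a weak convergence assumption. *Econometrica* **79** 395–435.

[21] Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. *Ann. Statist.* **24** 2399–2430.

[22] Reiß, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. *Ann. Statist.* **39** 772–802.

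[23] Zhang, L., Mykland, P.A. and Aït-Sahalia, Y. (2005). A tale of two time scales: Determining integrated volatility with noisy high-frequency data. *J. Amer. Statist. Assoc.* **100** 1394–1411.

[24] Zhou, B. (1996). High-frequency data and volatility in foreign-exchange rates. *J. Bus. Econom. Statist.* **14** 45–52.
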